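\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pn}[1]{\lVert#1\rVert_{\mathcal{P}}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ks}{\kappa^\star}
\newcommand{\kso}{\kappa^\star_o}
\newcommand{\ksi}{\kappa^\star_i}
\newcommand{\hk}{\hat{\kappa}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathbf{I}}
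\newcommand{\mA}{\mathbf{A}}\newcommand{\mB}{\mathbf{B}}\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}\newcommand{\mF}{\mathbf{F}}\newcommand{\mG}{\mathbf{G}}
\newcommand{\mH}{\mathbf{H}}\newcommand{\mK}{\mathbf{K}}\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}\newcommand{\mP}{\mathbf{P}}\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}\newcommand{\mS}{\mathbf{S}}\newcommand{\mV}{\mathbf{V}}
\newcommand{\mW}{\mathbf{W}}\newcommand{\mX}{\mathbf{X}}\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\tmv}{\mathcal{T}_{\mathrm{mv}}}
\newcommand{\tsol}{\mathcal{T}^{\mathrm{sol}}_{\mathcal{M}}}

\title{Recovering Structured Preconditioners\\ at the Conjugate Gradient Rate}
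\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster algorithms for finding a preconditioner whose condition number is within a factor $1+\eps$ of the best value $\ks$ in a structured family. Up to factors polynomial in $\eps^{-1}$ and in logarithms of the problem parameters, our bounds are as follows.
\begin{itemize}
\item \textbf{Diagonal preconditioning.} Near-optimal outer and inner diagonal scalings can be found with $\sqrt{\ks}$ matrix-vector products. This is the cost of one solve of the optimally scaled system.
\item \textbf{Matrix-dictionary recovery.} A near-optimally conditioned nonnegative combination of given positive semidefinite matrices can be found with $\sqrt{\ks}$ queries to them, and this exponent is optimal. Approximating a general target matrix costs $\ks$ queries and dictionary solves.
\end{itemize}
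The previous bounds, due to Jambulapati, Li, Musco, Shiragur, Sidford and Tian, were $(\ks)^{1.5}$, and $(\ks)^2$ for general targets. They posed the $\sqrt{\ks}$ rate as an open problem. Our main tool is a solver for mixed packing-covering semidefinite programs whose total cost grows as the square root of the covering width.
\end{abstract}

\section{Introduction}\label{sec:intro}

The conjugate gradient method solves a positive definite system of condition number $\kappa$ with about $\sqrt\kappa$ matrix-vector products. Suppose the best member of some family of preconditioners lowers the condition number to $\ks$. To get its full benefit on a single system, we must find a comparable preconditioner with about $\sqrt{\ks}$ products as well.

Jambulapati, Li, Musco, Shiragur, Sidford and Tian \cite{JLMSST} formalized this search as \emph{matrix-dictionary recovery}. The input is a target $\mB\succ0$ and a dictionary of positive semidefinite (PSD) matrices $\mM_1,\dots,\mM_n\in\R^{d\times d}$. Write $\cM(w):=\sum_iw_i\mM_i$, and let $\ks<\infty$ be the least $\kappa$ such that $\mB\preceq\cM(w)\preceq\kappa\mB$ for some $w\ge0$. Without knowing $\ks$, we must find $w\ge0$ with
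\begin{equation}\label{eq:problem}
\mB\preceq\cM(w)\preceq(1+\eps)\ks\mB .
\end{equation}
We save a factor of $\ks$ in both recovery theorems of \cite{JLMSST} and in both of their diagonal scaling theorems. Section~\ref{ssec:diag} describes the scaling results, Section~\ref{ssec:framework} the underlying solver, and Section~\ref{ssec:prior} the related literature. Throughout, $\tO$ hides a fixed polynomial in $\eps^{-1}\log(nd\kappa/\delta)$, where $\kappa$ is the condition parameter of the statement and $\delta$ is the failure probability.

\subsection{Diagonal preconditioning}\label{ssec:diag}

\paragraph{Outer and inner scaling.}
For $\mK\succ0$, and for $\mA\in\R^{n\times d}$ of rank $d$, define
\[
\kso(\mK):=\min_{\text{diagonal }\mW\succ0}\kappa(\mW^{1/2}\mK\mW^{1/2}),\qquad
\ksi(\mA):=\min_{\text{diagonal }\mW\succeq0}\kappa(\mA^\top\mW\mA).
\]
The first problem, outer scaling, is classical diagonal preconditioning. The second, inner scaling, reweights the equations of an overdetermined system. It is useful in the semi-random model of \cite{JLMSST}, where an unknown subset of the rows is well-conditioned.

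\paragraph{Our results.}
Let $\tmv(\cdot)$ be the time to apply a matrix or its transpose to a vector.

\begin{theorem}[Outer scaling, informal, see Theorem~\ref{thm:outer}]\label{thm:outerinf}
A $(1+\eps)$-optimal outer scaling of $\mK$ can be computed in time $\tO(\tmv(\mK)\sqrt{\kso(\mK)})$.
\end{theorem}

\begin{theorem}[Inner scaling, informal, see Theorem~\ref{thm:inner}]\label{thm:innerinf}
A $(1+\eps)$-optimal inner scaling of $\mA$ can be computed in time $\tO(\tmv(\mA)\sqrt{\ksi(\mA)})$.
\end{theorem}

These theorems answer the open question in \cite[Section 1.3]{JLMSST}. Appendix D of that paper derives the same rates from a conjectured width-independent solver; our proofs are unconditional. Running conjugate gradients after Theorem~\ref{thm:outerinf} solves $\mK x=b$ in a total time that scales as $\sqrt{\kso(\mK)}$.

\subsection{Our framework: accelerated positive semidefinite programming}\label{ssec:framework}

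\paragraph{Positive SDPs.}
A \emph{query} to a dictionary $\cM$ returns either $\cM(w)z$ or the vector $(z^\top\mM_iz)_{i\in[n]}$, for $w\ge0$ and $z$ of our choice. Given factorizations $\mM_i=\mV_i\mV_i^\top$, as assumed in \cite{JLMSST}, a query takes $O(1)$ products with each factor and its transpose. Our solver handles semidefinite programs (SDPs) with unrelated packing and covering dictionaries $\cP$ and $\cC$.

\begin{theorem}[Positive SDPs, informal, see Theorem~\ref{thm:mpc}]\label{thm:mpcinf}
Suppose some $w\ge0$ has $\cP(w)\preceq\id$ and $\id\preceq\cC(w)\preceq\kappa\id$. Then $\tO(\sqrt\kappa)$ queries suffice to meet these constraints up to a factor $1+\eps$.
\end{theorem}

We refer to $\kappa$ as the covering width.

\paragraph{Matrix-dictionary recovery.}
Theorem~\ref{thm:mpcinf} yields our main results on \eqref{eq:problem}.

\begin{theorem}[Isotropic case, informal, see Theorem~\ref{thm:iso}]\label{thm:isoinf}
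For $\mB=\id$, problem \eqref{eq:problem} can be solved with $\tO(\sqrt{\ks})$ queries.
\end{theorem}

\begin{theorem}[General case, informal, see Theorem~\ref{thm:general}]\label{thm:geninf}
For general $\mB$, problem \eqref{eq:problem} can be solved with $\tO(\ks)$ queries, products with $\mB$, and solves in matrices $\cM(w)+\lam\id$, up to logarithms of the initial conditioning.
\end{theorem}

A lower bound of \cite{BHSW} implies that the exponent in Theorem~\ref{thm:isoinf} is optimal (Proposition~\ref{prop:lower}).

\paragraph{Techniques.}
The algorithm of \cite{JLMSST} runs $\tO(\kappa)$ rounds of matrix multiplicative weights (MMW), at $\tO(\sqrt\kappa)$ queries each. Ours has three ingredients.

First, after scaling $\cC$ by $1/\kappa$, we express the covering constraint as $\mR(w)\preceq\eps\id$, where $\mR(w):=\mu(\mu\id+\cC(w))^{-1}$ and $\mu:=\eps/\kappa$. Since $\mR(w)\preceq\id$ always holds, MMW needs only $\tO(1)$ rounds. In exchange, each round must minimize a nonlinear function $\ip{\mW}{\mR(w)}$ under packing constraints.

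Second, we replace $\mW$ by a fixed sketch of rank $\tO(1)$. Weights optimized for the sketch need not have a good true objective value. We show that they are nevertheless close to the true minimizer in a weighted $\ell_1$ norm. We then recover the missing weight by recursing with fresh sketches.

Third, we solve the sketched problem in $\tO(\sqrt\kappa)$ accelerated steps. Each gradient requires solving a packing problem, which we can afford to do only crudely, and acceleration normally accumulates gradient errors \cite{DGN}. We instead enforce the packing constraint with linear prices that never decrease. Every price increase lowers the potential of the accelerated method, which bounds the total increase.

\paragraph{Further work.}
We do not reach $\sqrt{\ks}$ for general targets and dictionaries, and we do not obtain a width-independent solver. The polynomial hidden in $\tO$ is unoptimized and has higher degree than in \cite{JLMSST}, so our gain is in the dependence on $\ks$.

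\subsection{Comparison to prior work}\label{ssec:prior}

\paragraph{Runtime implications.}
To our knowledge, the best previous dependence on $\ks$ among nearly-linear time algorithms is that of \cite{JLMSST}.
\begin{center}
\begin{tabular}{lcc}
\toprule
Problem & \cite{JLMSST} & This paper\\
\midrule
Recovery, $\mB=\id$ & $(\ks)^{1.5}$ & $(\ks)^{0.5}$\\
Recovery, general $\mB$ & $(\ks)^{2}$ & $\ks$\\
Outer or inner scaling & $(\ks)^{1.5}$ & $(\ks)^{0.5}$\\
Scaling and then solving $\mK x=b$ & $\kso$ & $(\kso)^{0.5}$\\
\bottomrule
\end{tabular}
\end{center}
Other approaches to optimal scaling use semidefinite programming \cite{QGHYZ,GQUY}, subgradient methods \cite{GJSTW}, or geodesic convexity \cite{DET}. We know of no comparable matrix-vector bound from them.

\paragraph{Matrix-dictionary recovery and positive SDPs.}
Recovery with $\ks$ close to $1$ originates in \cite{LS,CG}, and a variant for implicitly given Laplacians appears in \cite{JLT}. Pure packing SDPs have width-independent solvers \cite{ALO,PTZ}. The mixed solver of \cite{JLLPT} has an error, which its authors have recorded. We use none of these solvers.

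\paragraph{Origins of the techniques.}
MMW and its sketched implementation come from \cite{WK,AK}. Lemma~\ref{lem:filter} adapts the monotone MMW filter that Dong, Hopkins and Li \cite{DHL} designed for robust mean estimation. What we add is the accounting that makes it compatible with acceleration. Deriving acceleration from optimistic online learning follows \cite{WA,Cut}. Lemma~\ref{lem:stable} is an instance of the principle that strong convexity prevents overfitting \cite{SSSS}, and recursion on a shrinking residual is familiar from approximate maximum flow \cite{She}. The homotopy in Section~\ref{ssec:general}, and the reduction to $\mB=\id$ by an approximate inverse square root, are from \cite{JLMSST}.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation and standard tools. Section~\ref{sec:solver} proves Theorems~\ref{thm:mpcinf}--\ref{thm:geninf}, and Section~\ref{sec:scaling} proves Theorems~\ref{thm:outerinf} and~\ref{thm:innerinf}. Appendix~\ref{app} contains the deferred proofs.

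\section{Preliminaries}\label{sec:prelims}

\paragraph{General notation.}
Inequalities, powers, quotients, minima and maxima of vectors are entrywise. We use exact real arithmetic, with unit-cost scalar powers and Gaussian samples. We assume $d\ge2$ and that $\eps$ is below a small absolute constant. It suffices to prove guarantees with $1+O(\eps)$ in place of $1+\eps$.

\paragraph{Matrices.}
We write $\norm{\cdot}$ for the operator norm and $\norm{\cdot}_F$ for the Frobenius norm. We set $\ip{\mX}{\mY}:=\Tr(\mX^\top\mY)$ and $\norm{\mX}_{\mA}^2:=\ip{\mX}{\mA\mX}$. For a dictionary $\cP$, let $\cT_\cP\ge n+d$ be the time for one query, and let $\pn{w}:=\norm{\cP(w)}$. This function is convex and nondecreasing on $\R^n_{\ge0}$. We call $c\in\R^n_{>0}$ \emph{$\cP$-admissible} if $\ip cw\le\pn w$ for all $w\ge0$.

\paragraph{Standard tools.}
Our only source of randomness is the following estimator.

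\begin{fact}[\cite{AT}]\label{fact:trace}
Let $\mX\succeq0$ and $\gamma,\delta\in(0,1)$. For a suitable $k=O(\gamma^{-2}\log\frac2\delta)$, let $\mQ\in\R^{d\times k}$ have independent Gaussian entries of mean $0$ and variance $1/k$. With probability at least $1-\delta$, we have $|\Tr(\mQ^\top\mX\mQ)-\Tr\mX|\le\gamma\Tr\mX$.
\end{fact}

Applying this to $\mX^r$ with $r=O(\gamma^{-1}\log d)$ estimates $\norm\mX$ within a factor $1+\gamma$. We always draw $\mQ$ after the matrices to be estimated are determined, and we make polynomially many estimates. A union bound therefore costs only logarithmic factors. We condition on all estimates being accurate, both for correctness and for running time.

The next two statements are standard, and are proved in Appendix~\ref{app}.

\begin{fact}\label{fact:poly}
Let $a\in\{-1,-\frac12,\frac12\}$, $\gamma\in(0,1]$, $\ell>0$ and $\kappa\ge1$. There is an explicit polynomial $g$ of degree $O(\sqrt\kappa\log\frac{2\kappa}\gamma)$ with $t^a\le g(t)\le(1+\gamma)t^a$ on $[\ell,\kappa\ell]$.
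\end{fact}

\begin{lemma}[MMW]\label{lem:mmw}
Let $\gamma\in(0,1]$, and let gain matrices $0\preceq\mG_t\preceq\Lambda\id$, $t\in[T]$, of dimension at most $d$ be chosen adaptively. Before $\mG_t$ is chosen, we can specify $\mW_t\succ0$ with $\Tr\mW_t\le1$, such that
\begin{equation}\label{eq:mmw}
\Big\lVert\frac1T\sum_{t}\mG_t\Big\rVert\le\frac{1+\gamma}T\sum_t\ip{\mW_t}{\mG_t}+\frac{4\Lambda\log d}{\gamma T}.
\end{equation}
If $\mG_t=\cP(w_t)$ for a dictionary of nonzero matrices and $w_t\ge0$, we can instead specify a $\cP$-admissible $c_t$ such that \eqref{eq:mmw} holds with $\ip{c_t}{w_t}$ in place of $\ip{\mW_t}{\mG_t}$. When $T,\gamma^{-1}=\tO(1)$, preparing or applying $\mW_t^{1/2}$ takes $\tO(1)$ products with the earlier gains, and computing $c_t$ takes time $\tO(\cT_\cP)$.
\end{lemma}

\section{Faster matrix-dictionary recovery}\label{sec:solver}

Section~\ref{ssec:identity} develops the positive SDP solver and ends with the case $\mB=\id$ of \eqref{eq:problem}. Section~\ref{ssec:general} treats general $\mB$.

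\subsection{Identity constraints}\label{ssec:identity}

We first normalize an instance of Theorem~\ref{thm:mpcinf}. Replace $\mC_i$ by $\mC_i/\kappa$, and then replace $\mP_i$ by the block diagonal matrix $\mP_i\oplus\mC_i$. Let $d$ now denote the dimension of the latter. Using Fact~\ref{fact:trace}, discard the indices with $\mP_i=0$, and rescale each remaining pair $(\mP_i,\mC_i)$ so that $d\le\Tr\mP_i\le2d$. For all $w\ge0$ we then have
\begin{equation}\label{eq:normal}
\norm{\cC(w)}\le\pn w,\qquad \norm w_1\le\pn w\le2d\norm w_1 .
\end{equation}
The promise becomes the existence of $w^\star\ge0$ with $\pn{w^\star}\le1$ and $\cC(w^\star)\succeq\kappa^{-1}\id$. Put
\[
\mu:=\eps/\kappa,\qquad J:=\lceil\log_2(2nd)\rceil,\qquad \cT:=\cT_\cP+\cT_\cC,\qquad
\mR(w):=\mu(\mu\id+\cC(w))^{-1}.
\]

\subsubsection{Enforcing packing constraints with prices}

Our basic subroutine raises a price vector until the best response to it has small norm. The important point is that (iii) below has no additive error. We state the lemma for any dictionary, because it is used again in Section~\ref{sec:scaling}.

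\begin{lemma}\label{lem:filter}
Let $\cP$ be a dictionary of nonzero matrices with $\pn\one\le2^J$. Let $u(w)=\sum_iu_i(w_i)$, with each $u_i$ concave on $[0,1]$ (possibly $-\infty$ at $0$). Suppose that, for known $\sigma\in\R^n_{\ge0}$ and $b\ge\frac12$ and for all $\pi\in\R^n_{>0}$,
\[
U(\pi):=\max_{w\in[0,1]^n}u(w)-\ip\pi w\quad\text{is attained at}\quad w(\pi):=\min\{\one,(\sigma/\pi)^b\}.
\]
Given $p\in\R^n_{>0}$ and $\rho\ge1$, a procedure $\mathsf{Filter}(u,p,\rho)$ returns $\hat w\in[0,1]^n$, $p'\ge p$ and $\nu\ge0$ with
\begin{enumerate}
\item[(i)] $\pn{\hat w}\le16(J+1)\rho$;
\item[(ii)] $\ip{p'-p}w\le\nu\pn w$ for all $w\ge0$;
\item[(iii)] $u(\hat w)-\ip p{\hat w}\ge U(p')+\rho\nu$.
\end{enumerate}
It runs in time $\tO(\cT_\cP)$ if $J$, $b$ and $\log(2+\max_i\sigma_i/\min_ip_i)$ are $\tO(1)$.
\end{lemma}

\begin{proof}
Start with $\pi=p$ and $\nu=0$, and run phases $j=J,\dots,1$. Prices only increase, so $w(\pi)$ only decreases. Let $w^{(j)}$ be the value of $w(\pi)$ at the start of phase $j$, and let $w^{(0)}$ be its final value. We maintain $\pn{w^{(j)}}\le16\rho2^j$, which holds for $j=J$.

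Phase $j$ runs Lemma~\ref{lem:mmw} with $\gamma=1$, $\Lambda=16\rho2^j$ and $T=\lceil16\log d\rceil$. In a round with admissible vector $c$, let $\chi(a):=\ip c{w(\pi+ac)}$. If $\chi(0)>2\rho2^j$, find $a>0$ with
\begin{equation}\label{eq:search}
\rho2^j\le\chi(a)\le2\rho2^j,
\end{equation}
and update $\pi\gets\pi+ac$ and $\nu\gets\nu+a$. In either case, the gain of the round is $\cP(w(\pi))$ for the resulting $\pi$. Each of these vectors $w(\pi)$ lies between $w^{(j-1)}$ and $w^{(j)}$. Hence \eqref{eq:mmw} gives $\pn{w^{(j-1)}}\le4\rho2^j+\Lambda/4=16\rho2^{j-1}$.

Return the final $\nu$, the final price $p':=\pi$, and $\hat w:=\max_{0\le j\le J}2^{-j}w^{(j)}$. The triangle inequality gives (i), and admissibility gives (ii). For (iii), define
\[
\widehat U(\pi):=\max_{0\le w\le\hat w}u(w)-\ip\pi w .
\]
By separability and concavity, this maximum is attained at $\min\{\hat w,w(\pi)\}$. Since $w(p')\le\hat w\le w(p)$, we have $\widehat U(p)=u(\hat w)-\ip p{\hat w}$ and $\widehat U(p')=U(p')$. Consider an update from $\pi$ to $\pi+ac$ in phase $j$. Evaluating the objective for $\pi$ at the maximizer for $\pi+ac$ shows that
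\[
\widehat U(\pi)-\widehat U(\pi+ac)\ge a\ip c{\min\{\hat w,w(\pi+ac)\}}\ge a2^{-j}\chi(a)\ge\rho a,
\]
where we used $\hat w\ge2^{-j}w^{(j)}\ge2^{-j}w(\pi+ac)$. Summing over updates proves (iii).

It remains to find $a$. Let $a_0:=(2^{1/b}-1)2^{-J}\min_ip_i$. Since $c_i\le2^J$, we have $\chi(a_0)\ge\chi(0)/2$. Also $\chi(2^{1/b}a)\ge\chi(a)/2$ for all $a$. So the first $a$ in the sequence $a_02^{r/b}$, $r=0,1,\dots$, with $\chi(a)\le2\rho2^j$ satisfies \eqref{eq:search}. Finally, $\chi(a)\le\sum_i\sqrt{c_i\sigma_i/a}\le1$ once $a\ge n^22^J\max_i\sigma_i$, so the search takes $\tO(1)$ evaluations of $\chi$.
\end{proof}

\subsubsection{Accelerating the sketched problem}\label{sssec:accel}

Fix an integer $q\ge J$, and let $\theta:=q/(q+1)$. We smooth the problem by using $w^\theta$ in place of $w$ in the covering matrix. Splitting at $t=2^{-q-1}$ shows that $t^\theta\le2t+2^{-q}$ on $[0,1]$. Hence
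\begin{equation}\label{eq:theta}
\norm{\cC(w^\theta)}\le2\pn w+1\quad\text{for }w\in[0,1]^n .
\end{equation}
Fix also $\mA=\mu\id+\cC(a)$ for an explicit vector $a\ge0$, and an explicit matrix $\mG$ with $k$ columns and $\norm\mG_F^2\le2\mu$. The sketched objective is
\begin{equation}\label{eq:fhat}
\hat f(w):=\ip{\mG}{(\mA+\cC(w^\theta))^{-1}\mG}\in[0,2],\qquad w\in[0,1]^n.
\end{equation}
Define
\[
\cL(\mZ,w,p):=\ip{\mZ}{(\mA+\cC(w^\theta))\mZ}-2\ip\mG\mZ-\ip pw .
\]
This function is concave in $w$, and
\begin{equation}\label{eq:dual}
\min_\mZ\cL(\mZ,w,p)=-\hat f(w)-\ip pw .
\end{equation}
In particular, $\hat f$ is convex. Let $s(\mZ):=(\ip{\mZ}{\mC_i\mZ})_{i\in[n]}$. Up to terms independent of $w$, the function $\cL$ equals $u_\mZ(w)-\ip pw$, where $u_\mZ(w):=\ip{s(\mZ)}{w^\theta}$. Lemma~\ref{lem:filter} applies to $u_\mZ$ with $\sigma=\theta s(\mZ)$ and $b=q+1$. We also need the following form of strong concavity, proved in Appendix~\ref{app}.

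\begin{lemma}\label{lem:gap}
Fix $\mZ$ and $p>0$, and let $\gap(w):=\max_{v\in[0,1]^n}\cL(\mZ,v,p)-\cL(\mZ,w,p)$. For all $w,w'\in[0,1]^n$,
\[
\sum_is_i(\mZ)\big(w_i^{\theta/2}-(w_i')^{\theta/2}\big)^2\le2(q+1)\big(\gap(w)+\gap(w')\big).
\]
\end{lemma}

In the running times below, we assume that $q$, $k$, a known bound $\Lambda_\mA\ge\norm\mA$, and the reciprocals of $\gamma$, $\xi$ and $\min_ip_i$ are all $\tO(1)$. This holds in every call we make.

\begin{algorithm}[ht]
\caption{$\mathsf{Accelerate}(\mA,\mG,p,\gamma)$}\label{alg:accel}
\begin{algorithmic}[1]
\STATE $\rho\gets20/\gamma^2$, \ $\Lambda\gets\Lambda_\mA+32(J+1)\rho+1$, \ $\Gamma\gets256\Lambda(q+1)(J+1)$
\STATE $T\gets\lceil8\gamma^{-1}\sqrt{\Gamma/\mu}\,\rceil$, \ $N\gets\gamma T/4$, \ $\eta\gets N/(4\Gamma)$
\STATE $\mZ_0\gets0$, \ $\mS_0\gets0$, \ $\mF_0\gets-\mG$, \ $w_0\gets0$, \ $p_0\gets p$
\FOR{$t=1,\dots,T$}
\STATE $\mY_t\gets-\eta(\mS_{t-1}+\mF_{t-1})$, \ $\mZ_t\gets\big((N+t-1)\mZ_{t-1}+\mY_t\big)/(N+t)$
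\STATE $(w_t,p_t,\nu_t)\gets\mathsf{Filter}(u_{\mZ_t},p_{t-1},\rho)$
\STATE $\mF_t\gets(\mA+\cC(w_t^\theta))\mZ_t-\mG$, \ $\mS_t\gets\mS_{t-1}+\mF_t$
\ENDFOR
\RETURN $\bar w:=\frac1T\sum_{t=1}^Tw_t$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:accel}
Let $p>0$ and $\gamma\in(0,1)$. Algorithm~\ref{alg:accel} runs in time $\tO(\cT\sqrt\kappa)$. It returns $\bar w\in[0,1]^n$ with $\pn{\bar w}\le320(J+1)/\gamma^2$ and
\[
\hat f(\bar w)+\ip p{\bar w}\le\hat f(w)+\ip pw+\gamma(1+\pn w)\quad\text{for all }w\in[0,1]^n .
\]
\end{proposition}

\begin{proof}
The norm bound is Lemma~\ref{lem:filter}(i). Let $\mA_t:=\mA+\cC(w_t^\theta)$, so that $\norm{\mA_t}\le\Lambda$ by \eqref{eq:theta}. Define
\[
E_t:=\max_{w\in[0,1]^n}\cL(\mZ_t,w,p_t),\qquad \gap_t(w):=E_t-\cL(\mZ_t,w,p_t).
\]
Then $E_0=0$, and $E_t\ge-\hat f(0)\ge-2$ by \eqref{eq:dual}. Set $D_0:=0$ and
\[
D_t:=\norm{\mZ_t-\mZ_{t-1}}_{\mA_t}^2+\gap_{t-1}(w_t)+\rho\nu_t\ge0 .
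\]

\emph{One step.} By Lemma~\ref{lem:filter}(iii) and the expansion of a quadratic around $\mZ_t$, every $\mX$ satisfies
\[
E_t+\rho\nu_t\le\cL(\mZ_t,w_t,p_{t-1})=\cL(\mX,w_t,p_{t-1})+2\ip{\mF_t}{\mZ_t-\mX}-\norm{\mZ_t-\mX}_{\mA_t}^2 .
\]
We use this once at $\mZ_{t-1}$, and once at an arbitrary $\mX$ together with $p_{t-1}\ge p$:
\[
E_t\le E_{t-1}+2\ip{\mF_t}{\mZ_t-\mZ_{t-1}}-D_t,\qquad
E_t\le\cL(\mX,w_t,p)+2\ip{\mF_t}{\mZ_t-\mX}.
\]
Multiply the first inequality by $N+t-1\ge N$ and add the second. By the definition of $\mZ_t$,
\begin{equation}\label{eq:step}
(N+t)E_t-(N+t-1)E_{t-1}+ND_t\le\cL(\mX,w_t,p)+2\ip{\mF_t}{\mY_t-\mX}.
\end{equation}
Expanding squares gives $2\ip{\mF_t}{\mY_t}\le\eta\norm{\mF_t-\mF_{t-1}}_F^2-\eta(\norm{\mS_t}_F^2-\norm{\mS_{t-1}}_F^2)$. Also $-2\ip{\mS_T}\mX\le\eta\norm{\mS_T}_F^2+\norm\mX_F^2/\eta$. Therefore
\begin{equation}\label{eq:regret}
\sum_{t=1}^T2\ip{\mF_t}{\mY_t-\mX}\le\frac{\norm\mX_F^2}\eta+\eta\sum_{t=1}^T\norm{\mF_t-\mF_{t-1}}_F^2 .
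\end{equation}

\emph{Movement of the gradients.} Write $x=w_t^\theta$ and $y=w_{t-1}^\theta$, so that
\[
\mF_t-\mF_{t-1}=\mA_t(\mZ_t-\mZ_{t-1})+\cC(x-y)\mZ_{t-1}.
\]
The first term has squared Frobenius norm at most $\Lambda\norm{\mZ_t-\mZ_{t-1}}_{\mA_t}^2$. For the second, let $\norm\mV_F=1$. Two applications of Cauchy--Schwarz, followed by Lemma~\ref{lem:gap}, give
\begin{align*}
\ip{\mV}{\cC(x-y)\mZ_{t-1}}^2
&\le\Big(\sum_i(\sqrt{x_i}+\sqrt{y_i})^2s_i(\mV)\Big)\Big(\sum_i(\sqrt{x_i}-\sqrt{y_i})^2s_i(\mZ_{t-1})\Big)\\
&\le4\Lambda\cdot2(q+1)\big(\gap_{t-1}(w_t)+\gap_{t-1}(w_{t-1})\big).
\end{align*}
We have $\gap_0(w_0)=0$. For $r\ge1$, parts (iii), (ii) and (i) of Lemma~\ref{lem:filter} give, in turn,
\[
\gap_r(w_r)\le\ip{p_r-p_{r-1}}{w_r}\le\nu_r\pn{w_r}\le16(J+1)D_r .
\]
Combining these bounds yields $\norm{\mF_t-\mF_{t-1}}_F^2\le\Gamma(D_t+D_{t-1})$.

\emph{Summation.} The last term of \eqref{eq:regret} is thus at most $\frac N2\sum_tD_t$. Sum \eqref{eq:step} over $t$ and use concavity in $w$. For every $\mX$, we get
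\begin{equation}\label{eq:master}
(N+T)E_T+\frac N2\sum_{t=1}^TD_t\le T\,\cL(\mX,\bar w,p)+\frac{4\Gamma}N\norm\mX_F^2 .
\end{equation}
At $\mX=0$ the right side is nonpositive, so $\sum_tD_t\le4(N+T)/N\le20/\gamma$. Hence $\sum_t\nu_t\le20/(\gamma\rho)=\gamma$. By \eqref{eq:dual} and Lemma~\ref{lem:filter}(ii), every $w\in[0,1]^n$ satisfies
\[
-E_T\le\hat f(w)+\ip{p_T}w\le\hat f(w)+\ip pw+\gamma\pn w .
\]
Next take $\mX=(\mA+\cC(\bar w^\theta))^{-1}\mG$ in \eqref{eq:master}. It attains the minimum in \eqref{eq:dual} for $\bar w$, and $\norm\mX_F^2\le2/\mu$. Thus
\[
\hat f(\bar w)+\ip p{\bar w}\le-E_T+\frac{2N}T+\frac{8\Gamma}{\mu NT}\le-E_T+\gamma .
\]
The last two displays prove the guarantee.

\emph{Running time.} There are $T=\tO(\sqrt\kappa)$ steps, each with $O(k)$ queries and one call to $\mathsf{Filter}$. Since $\mA_t\succeq\mu\id$, we have $\norm{\mZ_t}_F^2\le\frac T\mu\sum_rD_r\le20T/(\gamma\mu)$. So the entries of $s(\mZ_t)$ are polynomially bounded, and each call takes time $\tO(\cT)$.
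\end{proof}

The output of Proposition~\ref{prop:accel} may have a much larger norm than its comparator. One application of MMW removes this mismatch.

\begin{corollary}\label{cor:sketched}
Let $p>0$, $\gamma,\xi\in(0,1)$, and $\widehat\Phi(w):=\hat f(w)+\ip pw+\xi\pn w$. In time $\tO(\cT\sqrt\kappa)$ we can find $\hat w\in[0,1]^n$ with $\widehat\Phi(\hat w)\le\min_{[0,1]^n}\widehat\Phi+\gamma$.
\end{corollary}

\begin{proof}
Let $w'$ be a minimizer. Then $\widehat\Phi(w')\le\widehat\Phi(0)\le2$, so $\pn{w'}\le2/\xi$. Run Lemma~\ref{lem:mmw} with accuracy $\gamma/10$. Given $c_t$, play $w_t:=\mathsf{Accelerate}(\mA,\mG,p+\xi c_t,\xi\gamma/10)$. By Proposition~\ref{prop:accel} and admissibility,
\[
\hat f(w_t)+\ip p{w_t}+\xi\ip{c_t}{w_t}\le\widehat\Phi(w')+0.3\gamma .
\]
The gains have norm $\tO(1)$, so after $\tO(1)$ rounds the last term of \eqref{eq:mmw} is at most $\gamma/10$. Since $\hat f$ is convex and nonnegative, the average $\hat w$ of the $w_t$ satisfies
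\[
\widehat\Phi(\hat w)\le(1+0.1\gamma)(\widehat\Phi(w')+0.3\gamma)+0.1\gamma\le\widehat\Phi(w')+\gamma. \qedhere
\]
\end{proof}

\subsubsection{Removing the sketch}

Fix $\mW\succeq0$ with $\Tr\mW\le1$, and suppose that $\mW^{1/2}$ can be applied in time $\tO(\cT\sqrt\kappa)$. With $\mA$, $p$ and $\xi$ as above, the true objective on $[0,1]^n$ is $\Phi:=f+\Psi$, where
\begin{equation}\label{eq:true}
f(w):=\mu\ip{\mW}{(\mA+\cC(w^\theta))^{-1}}\in[0,1],\qquad\Psi(w):=\ip pw+\xi\pn w .
\end{equation}
The next lemma locates a minimizer of $\Phi$ approximately. It makes no claim about the value of $\Phi$ at the point returned.

\begin{lemma}\label{lem:stable}
Fix a minimizer $w^\circ$ of $\Phi$ over $[0,1]^n$. In time $\tO(\cT\sqrt\kappa)$ we can find $\hat w\in[0,1]^n$ with $\ip p{|\hat w-w^\circ|}\le\xi$ and $\pn{\hat w}\le3/\xi$.
\end{lemma}

\begin{proof}
Let $\gamma:=\xi^2/(48q)$. Draw $\mQ$ as in Fact~\ref{fact:trace} with accuracy $\gamma$, and form $\mG:=\sqrt\mu\,\mW^{1/2}\mQ$ explicitly. Then $\norm\mG_F^2\le2\mu$. Let $\hat w$ be the output of Corollary~\ref{cor:sketched}. Comparison with $w=0$ gives $\Psi(w^\circ)\le1$ and $\Psi(\hat w)\le3$. The latter implies the norm bound.

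We now change variables to $x=w^\theta$, and write $\hat x$ and $x^\circ$ accordingly. In these variables, $f$, $\hat f$ and $\ip p{x^{1/\theta}}$ are convex and differentiable, and $\pn{x^{1/\theta}}$ is convex. Let $g:=-\nabla_xf(x^\circ)$ and $\hat g:=-\nabla_x\hat f(x^\circ)$. With $\mA_\circ:=\mA+\cC(x^\circ)$,
\[
g_i=\Tr\mX_i,\qquad\hat g_i=\Tr(\mQ^\top\mX_i\mQ),\qquad\text{where }\mX_i:=\mu\mW^{1/2}\mA_\circ^{-1}\mC_i\mA_\circ^{-1}\mW^{1/2}\succeq0 .
\]
The matrices $\mX_i$ do not depend on $\mQ$, so $|\hat g-g|\le\gamma g$. Since $\cC(x^\circ)\preceq\mA_\circ$, we also have $\ip g{x^\circ}\le f(w^\circ)\le1$.

The first-order optimality condition at $x^\circ$ states that
\[
\ip{\tfrac1\theta\,p\,(w^\circ)^{1-\theta}-g}{\hat x-x^\circ}+\xi\pn{\hat w}-\xi\pn{w^\circ}\ge0,
\]
where the product of vectors is entrywise. It follows that
\begin{equation}\label{eq:growth}
\Psi(\hat w)-\Psi(w^\circ)-\ip g{\hat x-x^\circ}
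\ge\sum_i\frac{p_i}\theta\Big(\theta\hat w_i+(1-\theta)w_i^\circ-\hat w_i^\theta(w_i^\circ)^{1-\theta}\Big)\ge\frac Hq,
\end{equation}
where $H:=\sum_ip_i(\sqrt{\hat w_i}-\sqrt{w_i^\circ})^2$. The last step uses $(1-\theta)/\theta=1/q$ and
\[
\theta y+(1-\theta)z-(1-\theta)(\sqrt y-\sqrt z)^2=(2\theta-1)y+(2-2\theta)\sqrt{yz}\ge y^\theta z^{1-\theta},
\]
which is the weighted AM--GM inequality. In particular, \eqref{eq:growth} gives $\ip g{\hat x}\le\ip g{x^\circ}+\Psi(\hat w)\le4$.

By near-optimality of $\hat w$, convexity of $\hat f$ in $x$, and \eqref{eq:growth},
\[
\gamma\ge\widehat\Phi(\hat w)-\widehat\Phi(w^\circ)\ge\Psi(\hat w)-\Psi(w^\circ)-\ip{\hat g}{\hat x-x^\circ}\ge\frac Hq-\gamma\ip g{\hat x+x^\circ}\ge\frac Hq-5\gamma .
\]
So $H\le6q\gamma$. Cauchy--Schwarz gives $\ip p{|\hat w-w^\circ|}^2\le2H\ip p{\hat w+w^\circ}\le48q\gamma=\xi^2$.
\end{proof}

The missing weight $\max\{w^\circ-\hat w,0\}$ is cheap even at twice the price. We can therefore add $\hat w$ to the solution, double the prices, and repeat.

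\begin{proposition}\label{prop:oracle}
Let $c\in\R^n_{\ge0}$ and $\gamma:=\eps^2$. In time $\tO(\cT\sqrt\kappa)$ we can find $w\ge0$ with $\pn w=\tO(1)$ such that
\[
\ip\mW{\mR(w)}+\ip cw\le\ip\mW{\mR(w')}+\ip c{w'}+\gamma\quad\text{for all }w'\ge0\text{ with }\pn{w'}\le1 .
\]
\end{proposition}

\begin{proof}
For an integer $L\ge J$, set
\[
\xi:=\frac\gamma{2L+4},\qquad\omega:=(2^L\xi)^{-1/2},\qquad q:=\lceil2L/\gamma\rceil .
\]
Choose $L=O(\log\frac{nd}{\gamma\mu})$ large enough that $4nd(L+1)\omega\le\gamma\mu$. For $\ell=0,\dots,L$, let $f_\ell$ and $\Phi_\ell$ be given by \eqref{eq:true} with
\[
\mA^{(\ell)}:=\mu\id+\sum_{j<\ell}\cC(\hat w_j^\theta),\qquad p^{(\ell)}:=c+2^\ell\xi\one .
\]
Let $w_\ell^\circ$ minimize $\Phi_\ell$, and let $v_\ell\le1$ be the minimum value. For $\ell<L$, compute $\hat w_\ell$ by Lemma~\ref{lem:stable}, with a fresh sketch. Return $w:=\sum_{\ell<L}\hat w_\ell$. We have $\pn w\le3L/\xi$, and $\norm{\mA^{(\ell)}}\le1+7L/\xi$ by \eqref{eq:theta}. This gives the norm bound and the running time.

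Let $r:=\max\{w_\ell^\circ-\hat w_\ell,0\}$. Subadditivity of $t^\theta$ gives $\hat w_\ell^\theta+r^\theta\ge(w_\ell^\circ)^\theta$, so $f_{\ell+1}(r)\le f_\ell(w_\ell^\circ)$. Moreover $r\le w_\ell^\circ$, $p^{(\ell+1)}\le2p^{(\ell)}$ and $c\le p^{(\ell)}$. Using $v_{\ell+1}\le\Phi_{\ell+1}(r)$, we get
\[
v_{\ell+1}+\ip c{\hat w_\ell}\le v_\ell+\ip{p^{(\ell)}}{2r+\hat w_\ell-w_\ell^\circ}=v_\ell+\ip{p^{(\ell)}}{|\hat w_\ell-w_\ell^\circ|}\le v_\ell+\xi .
\]
By \eqref{eq:normal}, $\norm{w'}_1\le1$. Hence $(w')^\theta\ge w'$ and $v_0\le\ip\mW{\mR(w')}+\ip c{w'}+2\xi$. Summing over $\ell$,
\begin{equation}\label{eq:telescope}
v_L+\ip cw\le\ip\mW{\mR(w')}+\ip c{w'}+\gamma/2 .
\end{equation}

It remains to compare $v_L$ with $\ip\mW{\mR(w)}$. Since $v_L\le1$, every entry of $w_L^\circ$ is at most $\omega^2$. For $t\le\omega^2$ we have $t^\theta\le\omega$. For $t\ge\omega^2\ge2^{-L}$ we have $t^\theta\le2^{L/q}t\le(1+\gamma/2)t$. As $\norm{\cC(\one)}\le2nd$,
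\[
\mA^{(L)}+\cC((w_L^\circ)^\theta)\preceq\mu\id+(1+\tfrac\gamma2)\cC(w)+2nd(L+1)\omega\id\preceq(1+\tfrac\gamma2)(\mu\id+\cC(w)).
\]
Thus $\ip\mW{\mR(w)}\le(1+\gamma/2)v_L\le v_L+\gamma/2$. Combining this with \eqref{eq:telescope} finishes the proof.
\end{proof}

\subsubsection{Assembling the solver}

\begin{theorem}\label{thm:mpc}
Let $\cP$ and $\cC$ be dictionaries of $n$ PSD matrices of dimension at most $d$, and let $\kappa\ge1$ be given. Suppose some $w^\star\ge0$ has $\cP(w^\star)\preceq\id$ and $\id\preceq\cC(w^\star)\preceq\kappa\id$. With probability at least $1-\delta$, in time $\tO((\cT_\cP+\cT_\cC)\sqrt\kappa)$ we can find $w\ge0$ with
\[
\cP(w)\preceq(1+\eps)\id,\qquad\id\preceq\cC(w)\preceq(1+\eps)\kappa\id .
\]
The time bound holds even when no such $w^\star$ exists.
\end{theorem}

\begin{proof}
Normalize as in \eqref{eq:normal}, so that $\pn{w^\star}\le1$ and $\mR(w^\star)\preceq\eps\id$. Run two copies of Lemma~\ref{lem:mmw} with accuracy $\eps$. In round $t$, the first copy supplies $\mW_t$ and the second supplies a $\cP$-admissible $c_t$. Let $w_t$ be the output of Proposition~\ref{prop:oracle} for $\mW_t$ and $\eps c_t$. Comparison with $w^\star$ gives
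\begin{equation}\label{eq:round}
\eps^{-1}\ip{\mW_t}{\mR(w_t)}+\ip{c_t}{w_t}\le2+\eps .
\end{equation}
The second copy receives the gain $\cP(w_t)$. The first receives a matrix $\widetilde\mR_t$, a polynomial in $\cC(w_t)$, with $\mR(w_t)\preceq\widetilde\mR_t\preceq(1+\eps)\mR(w_t)$. Since $\norm{\cC(w_t)}=\tO(1)$, Fact~\ref{fact:poly} provides one of degree $\tO(\sqrt\kappa)$.

All gains have norm $\tO(1)$. So $T=\tO(1)$ rounds make the last term of \eqref{eq:mmw} at most $\eps^2$ in both copies. In particular, $\mW_t^{1/2}$ can be applied in time $\tO(\cT\sqrt\kappa)$, as Proposition~\ref{prop:oracle} requires. The time bound follows, and its proof does not use $w^\star$.

Let $\bar w$ be the average of the $w_t$. Operator convexity of the inverse gives $\mR(\bar w)\preceq\frac1T\sum_t\widetilde\mR_t$. Put $y:=\pn{\bar w}$ and $z:=\kappa\lmin(\cC(\bar w))$. By \eqref{eq:mmw} and \eqref{eq:round},
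\[
\frac1{z+\eps}+y=\eps^{-1}\norm{\mR(\bar w)}+\pn{\bar w}\le2+O(\eps).
\]
This forces $z\ge\frac13$. By AM--GM it also gives $y/(z+\eps)\le1+O(\eps)$, so $y\le(1+O(\eps))z$. Estimate $y$ within a factor $1+\eps$, and rescale $\bar w$ so that $z\ge1$ and $y\le1+O(\eps)$. Undoing the normalization gives the three inequalities.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $\mB=\id$. With probability at least $1-\delta$, in time $\tO(\cT_\cM\sqrt{\ks})$ and without knowing $\ks$, we can find $w\ge0$ and $\kappa'\le(1+\eps)\ks$ with $\id\preceq\cM(w)\preceq\kappa'\id$.
\end{theorem}

\begin{proof}
Try $\kappa=(1+\eps)^j$ for $j=0,1,\dots$, allowing trial $j$ failure probability $\delta/(2(j+1)^2)$. In each trial, obtain $w$ from Theorem~\ref{thm:mpc} with $\cP=0$ and $\cC=\cM$. Compute $h$ with $\norm{\cM(w)}\le h\le(1+\eps)\norm{\cM(w)}$, and reject if $h>(1+\eps)^2\kappa$. Otherwise, use Facts~\ref{fact:trace} and~\ref{fact:poly} to estimate $\norm{(\id+\cM(w))^{-1}}$ with $\tO(\sqrt\kappa)$ queries. This gives $\ell$ with
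\[
\frac{1+\lmin(\cM(w))}{1+\eps}\le1+\ell\le1+\lmin(\cM(w)).
\]
If $\ell\ge1-2\eps$, accept and return $w/\ell$ and $\kappa':=h/\ell$. An accepted output satisfies the matrix inequalities, with $\kappa'\le(1+O(\eps))\kappa$. Any trial with $\kappa\ge\ks$ is accepted, so we stop with $\kappa\le(1+\eps)\ks$.
\end{proof}

The following consequence of \cite{BHSW}, proved in Appendix~\ref{app}, rules out any exponent below $\frac12$ in Theorem~\ref{thm:iso}. It uses the normalization in \eqref{eq:problem}, and we do not claim it for the scaling problems.

\begin{proposition}\label{prop:lower}
There are constants $\eps,\delta,C>0$ such that, for all large $d$, no algorithm making at most $d/2$ queries solves \eqref{eq:problem} with probability $1-\delta$ on every $d$-dimensional instance with $\mB=\id$, $n=1$ and $\ks\le Cd^2$.
\end{proposition}

\subsection{General constraints}\label{ssec:general}

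We combine Theorem~\ref{thm:iso} with the homotopy of \cite{JLMSST}. Suppose $\mB\preceq\cM(\one)$. Let $\mB_\lam:=\mB+\lam\cM(\one)$, and let $\kappa_\lam$ be the optimal value for the target $\mB_\lam$. Call $(w,\hk)$ a \emph{certificate for $\lam$} if $w\ge0$ and $\mB_\lam\preceq\cM(w)\preceq\hk\mB_\lam$. A \emph{refinement} turns a certificate with $\hk\le4\kappa_\lam$ into one with $\hk\le(1+\eps)\kappa_\lam$.

\begin{lemma}\label{lem:homotopy}
For $\lam=1,\frac12,\frac14,\dots$ in turn, one refinement each yields a certificate with $\hk\le(1+\eps)\kappa_\lam\le(1+\eps)\ks$.
\end{lemma}

\begin{proof}
If $(w,\hk)$ is a certificate for $\lam$ and $\lam'\ge\lam$, then $(w+(\lam'-\lam)\one,\hk)$ is one for $\lam'$. So $\kappa_\lam$ is nonincreasing in $\lam$, and is at most $\kappa_0=\ks$. The pair $(2\cdot\one,2)$ is a valid input for $\lam=1$. Given a refined certificate $(w,\hk)$ for $\lam$, the pair $(w,2\hk)$ is a certificate for $\lam/2$, because $\mB_{\lam/2}\preceq\mB_\lam\preceq2\mB_{\lam/2}$. Finally, $2\hk\le4\kappa_\lam\le4\kappa_{\lam/2}$.
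\end{proof}

We assume access to dictionary solvers. For $w\ge0$, $\lam>0$ and $\gamma\in(0,\frac12)$, in time $\tsol\log\frac1\gamma$ we can construct and apply a symmetric matrix within operator-norm distance $\gamma\norm{(\cM(w)+\lam\id)^{-1}}$ of $(\cM(w)+\lam\id)^{-1}$. This is the access assumed in \cite{JLMSST}, except that we state the symmetry explicitly.

\begin{theorem}\label{thm:general}
Suppose $\mB\preceq\cM(\one)\preceq\alpha\mB$ and $\id\preceq\mB\preceq\beta\id$ for known $\alpha$ and $\beta$. With probability at least $1-\delta$, we can solve \eqref{eq:problem} in time
\[
\big(\cT_\cM+\tmv(\mB)+\tsol\big)\cdot\ks\cdot\mathrm{poly}\Big(\frac1\eps\log\frac{nd\ks\alpha\beta}\delta\Big).
\]
\end{theorem}

\begin{proof}
Once $\lam\le\eps/\alpha$, we have $\mB\preceq\mB_\lam\preceq(1+\eps)\mB$. By Lemma~\ref{lem:homotopy}, it suffices to perform $O(\log\frac\alpha\eps)$ refinements. Consider one, with input $(w,\hk)$. The spectrum of $\mH:=\cM(w)$ lies in $[1,h]$, where $h:=\hk(1+\alpha)\beta$. Define
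\[
r(t):=\sum_{j=0}^{\lceil\log_4h\rceil}\frac{2^j}{t+4^j}.
\]
With $y_j:=2^j/\sqrt t$, we have $\sqrt t\,r(t)=\sum_j(y_j+y_j^{-1})^{-1}$. For $t\in[1,h]$, this is at least $0.4$, because some $y_j$ lies in $[1,2]$. It is at most $4$, by summing two geometric series.

Replace each inverse in $r(\mH)$ by a solver of accuracy $1/(20\sqrt h)$. This gives a symmetric $\mS$ with $\norm{\mH^{1/2}(\mS-r(\mH))}\le0.1$. The singular values of $\mH^{1/2}\mS$ lie in $[0.3,4.1]$, so the spectrum of $\mX:=\mS\mB_\lam\mS$ lies in $[0.09/\hk,17]$. Let $g$ approximate $t^{-1/2}$ on this interval as in Fact~\ref{fact:poly}, and let $\mV:=\mS g(\mX)$. Then
\[
\id\preceq\mV^\top\mB_\lam\mV\preceq(1+\eps)^2\id .
\]
The dictionary $\{\mV^\top\mM_i\mV\}$ has optimal value at most $(1+\eps)^2\kappa_\lam$ for the target $\id$. Apply Theorem~\ref{thm:iso} to it, and multiply both outputs by $(1+\eps)^2$. Since $\mV$ is invertible, the result is a certificate for $\lam$ of value $(1+O(\eps))\kappa_\lam$.

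Each of the $\tO(\sqrt{\ks})$ queries needs one query to $\cM$ and at most two products with $\mV$ or $\mV^\top$. Each such product takes $\tO(\sqrt{\ks})$ products with $\mS$ and $\mB_\lam$. The time bound follows.
\end{proof}

\section{Diagonal scaling}\label{sec:scaling}

We now prove the two scaling results. We assume that $\tmv$ of a matrix is at least the sum of its dimensions. Like \cite{JLMSST}, we use the diagonal of $\mK$ to initialize outer scaling.

\begin{theorem}\label{thm:inner}
Let $\mA\in\R^{n\times d}$ have rank $d$. With probability at least $1-\delta$, in time $\tO(\tmv(\mA)\sqrt{\ksi(\mA)})$ we can find a diagonal $\mW\succeq0$ with $\kappa(\mA^\top\mW\mA)\le(1+\eps)\ksi(\mA)$.
\end{theorem}

\begin{theorem}\label{thm:outer}
Let $\mK\succ0$ be given by its diagonal and by matrix-vector products. With probability at least $1-\delta$, in time $\tO(\tmv(\mK)\sqrt{\kso(\mK)})$ we can find a diagonal $\mW\succ0$ with $\kappa(\mW^{1/2}\mK\mW^{1/2})\le(1+\eps)\kso(\mK)$.
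\end{theorem}

\subsection{Inner scaling}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Let $\mM_i=a_ia_i^\top$, where $a_i$ is the $i$th row of $\mA$. Then $\ks=\ksi(\mA)$ for the target $\id$. The two kinds of query return $\mA^\top\diag(w)\mA z$ and $(\mA z)^2$, so $\cT_\cM=O(\tmv(\mA))$. Apply Theorem~\ref{thm:iso}.
\end{proof}

\subsection{Outer scaling}

The value $\kso(\mK)$ is the least $\kappa$ such that $\mK\preceq\mD\preceq\kappa\mK$ for a diagonal $\mD$. Theorem~\ref{thm:general} would give a cost linear in $\kso$. We do better because inverting a diagonal matrix is a separable operation. As a result, one call to $\mathsf{Filter}$ can replace Proposition~\ref{prop:oracle}.

\begin{lemma}\label{lem:refine}
Suppose $\id\preceq\mX\preceq\hk\id$ for a known $\hk\le4\kso(\mX)$. In time $\tO(\tmv(\mX)\sqrt{\hk})$ we can find a diagonal $\mD$ and $\kappa'\le(1+\eps)\kso(\mX)$ with $\mX\preceq\mD\preceq\kappa'\mX$.
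\end{lemma}

\begin{proof}
Fact~\ref{fact:poly} gives polynomials $\mS_\pm$ in $\mX$, of degree $\tO(\sqrt{\hk})$, with $\mX^{\pm1}\preceq\mS_\pm^2\preceq(1+\eps)\mX^{\pm1}$. Using the standard basis vectors $e_i$, define dictionaries $\cP$ and $\cN$ by
\[
\mP_i:=2\hk\,\mS_-e_ie_i^\top\mS_-,\qquad\mN_i:=\frac1{2\hk^2}\,\mS_+e_ie_i^\top\mS_+ .
\]
A query to either takes time $\tO(\tmv(\mX)\sqrt{\hk})$, and we will make $\tO(1)$ queries. For $w>0$ and $\mD=\diag(w)$,
\begin{equation}\label{eq:twonorms}
\pn w=2\hk\norm{\mD^{1/2}\mS_-^2\mD^{1/2}},\qquad\norm{1/w}_\cN=\frac{\norm{\mD^{-1/2}\mS_+^2\mD^{-1/2}}}{2\hk^2}.
\end{equation}
So $\hk\pn w\norm{1/w}_\cN$ lies between $\kappa(\mD^{-1/2}\mX\mD^{-1/2})$ and $(1+\eps)^2$ times that quantity.

Let $w^\star$ minimize this condition number, scaled so that $\pn{w^\star}=\norm{1/w^\star}_\cN=:\tau$. Then $\hk\tau^2\le(1+\eps)^2\kso(\mX)$ and $\tau\in[\frac12,2]$. By \eqref{eq:twonorms}, $\pn w\ge2\norm w_\infty$, so $w^\star\in[0,1]^d$. Also $\pn\one\le4\hk$ and $\norm\one_\cN\le1/\hk$.

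Run two copies of Lemma~\ref{lem:mmw} with accuracy $\eps$, with gains $\cP(w_t)$ and $\cN(1/w_t)$. In round $t$, they supply a $\cP$-admissible $c_t$ and an $\cN$-admissible $s_t$. Call $\mathsf{Filter}$ with
\[
u(w)=-\ip{s_t}{1/w},\qquad p=c_t+\tfrac\eps d\one,\qquad\rho=2 .
\]
Lemma~\ref{lem:filter} applies with $\sigma=s_t\le\one$, $b=\frac12$ and $J=\lceil\log_2(4\hk)\rceil$. By its parts (iii) and (ii),
\[
u(\hat w)-\ip p{\hat w}\ge u(w^\star)-\ip p{w^\star}+(2-\tau)\nu\ge-2\tau-\eps .
\]
Play $w_t:=\hat w+\frac\eps{2\hk}\one$. Then
\[
\ip{c_t}{w_t}+\ip{s_t}{1/w_t}\le2\tau+3\eps,\qquad\pn{w_t}\le32(J+1)+2,\qquad\norm{1/w_t}_\cN\le2/\eps .
\]
Let $\bar w$ be the average of the $w_t$ over $T$ rounds, so that $1/\bar w\le\frac1T\sum_t1/w_t$. For a suitable $T=\tO(1)$, \eqref{eq:mmw} gives $\pn{\bar w}+\norm{1/\bar w}_\cN\le2\tau+O(\eps)$. By AM--GM and $\tau\ge\frac12$,
\[
\hk\pn{\bar w}\norm{1/\bar w}_\cN\le(1+O(\eps))\kso(\mX).
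\]
Finally, estimate the two norms in \eqref{eq:twonorms} for $\mD=\diag(\bar w)$. This determines both extreme eigenvalues of $\mD^{-1/2}\mX\mD^{-1/2}$ within a factor $1+O(\eps)$, which gives the required multiple of $\mD$ and the bound $\kappa'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Diagonal congruences preserve $\kso$, so we may assume that $\mK$ has unit diagonal. Take $\mB=\mK$ and $\mM_i=d\,e_ie_i^\top$. Then $\mB\preceq d\,\id=\cM(\one)$ and $\ks=\kso(\mK)$.

Run the homotopy of Lemma~\ref{lem:homotopy}, allowing the $j$th refinement failure probability $\delta/(2j^2)$. To refine $(w,\hk)$, apply Lemma~\ref{lem:refine} to $\mX:=\hk\,\cM(w)^{-1/2}\mB_\lam\cM(w)^{-1/2}$, and undo this diagonal change of variables.

Stop at the first refined certificate $(w,\hk)$ with $\lam d\hk\le\eps$. This occurs after $O(\log(d\ks/\eps))$ refinements. The diagonal matrix $\mD:=\cM(w)$ satisfies $\mD\succeq\mK$, and hence $\mD\succeq\id$. Therefore $\lam d\,\id\preceq\lam d\hk\,\mB_\lam\preceq\eps\mB_\lam$, which means that $\mK\succeq(1-\eps)\mB_\lam$. We conclude that $\mK\preceq\mD\preceq\frac{1+\eps}{1-\eps}\kso(\mK)\mK$, and return $\mW:=\mD^{-1}$.
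\end{proof}

\appendix
\section{Deferred proofs from Sections~\ref{sec:prelims} and~\ref{sec:solver}}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:poly}]
We may assume $\ell=1$ and $\kappa\ge2$. Suppose a function is analytic and bounded by $M$ inside a Bernstein ellipse of parameter $\varrho$. Then its degree-$m$ Chebyshev interpolant has error at most $4M\varrho^{-m}/(\varrho-1)$ \cite[Theorem 8.2]{Tre}. The ellipse with foci $1$ and $\kappa$ that passes through $\frac12$ has $\varrho\ge1+\kappa^{-1/2}$. Inside it, $z^a$ is analytic and bounded by $2\kappa$.

The stated degree therefore achieves additive error $\gamma/(3\kappa)$ on $[1,\kappa]$, and hence relative error $\gamma/3$. Divide the interpolant by $1-\gamma/3$. Its coefficients are computed by a fast cosine transform, and it is applied to a matrix by the Chebyshev recurrence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mmw}]
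Let $\eta:=\gamma/4$, $\mS_t:=\frac\eta\Lambda\sum_{r\le t}\mG_r$ and $\mY_t:=e^{\mS_{t-1}}/\Tr e^{\mS_{t-1}}$. On $[0,1]$ we have $e^{\eta x}\le1+\eta(1+\eta)x$. The Golden--Thompson inequality then gives
\[
\Tr e^{\mS_t}\le\Tr e^{\mS_{t-1}}\cdot\exp\big(\eta(1+\eta)\ip{\mY_t}{\mG_t}/\Lambda\big).
\]
Since $e^{\norm{\mS_T}}\le\Tr e^{\mS_T}$, we obtain
\[
\Big\lVert\frac1T\sum_t\mG_t\Big\rVert\le\frac{1+\eta}T\sum_t\ip{\mY_t}{\mG_t}+\frac{\Lambda\log d}{\eta T}.
\]
We have $0\preceq\mS_{t-1}\preceq T\id$. On $[0,T]$, the Taylor polynomial $g$ of $e^{x/2}$ of degree $O(T+\log\frac1\eta)$ has relative error at most $\eta/20$. Use Fact~\ref{fact:trace} to find $\zeta$ with $1\le\zeta/\Tr(g(\mS_{t-1})^2)\le1+\eta/3$, and set $\mW_t^{1/2}:=g(\mS_{t-1})/\sqrt\zeta$. Then $\Tr\mW_t\le1$ and $\mY_t\preceq(1+\eta)\mW_t$.

For the second claim, apply Fact~\ref{fact:trace} to all the matrices $\mW_t^{1/2}\mP_i\mW_t^{1/2}$ with a common $\mQ$. This takes one query for each column of $\mW_t^{1/2}\mQ$. Scaling the estimates down gives $c_t$ with $c_{t,i}\le\ip{\mW_t}{\mP_i}\le(1+\eta)c_{t,i}$ for all $i$. Such a vector is admissible. Both claims now follow from $(1+\eta)^3\le1+\gamma$.
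\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The gap is a sum over coordinates. Fix a coordinate, with $s=s_i(\mZ)$ and price $\pi=p_i$. The case $s=0$ is trivial, so let $s>0$. Let $v\in(0,1]$ maximize $st^\theta-\pi t$ over $t\in[0,1]$. Optimality gives $\pi(v-t)\le\theta sv^{\theta-1}(v-t)$ for all such $t$. With $y:=(t/v)^\theta$, the gap at $t$ is therefore at least
\[
sv^\theta\big(1-\theta-y+\theta y^{1/\theta}\big).
\]
We have $y^{1/\theta}\ge y+\frac1qy\log y$, $\frac\theta q=1-\theta=\frac1{q+1}$, and $y\log y\ge2y-2\sqrt y$. So the gap is at least
\[
\frac{sv^\theta}{q+1}(1-y+y\log y)\ge\frac{sv^\theta}{q+1}(\sqrt y-1)^2=\frac s{q+1}\big(t^{\theta/2}-v^{\theta/2}\big)^2 .
\]
Apply this at $t=w_i$ and $t=w_i'$, use $(a+b)^2\le2a^2+2b^2$, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\mM_1=\mX\mX^\top$, where $\mX\in\R^{d\times d}$ has independent Gaussian entries of mean $0$ and variance $1/d$. We use two results of \cite{BHSW}. By their Theorem 3.1, there is a constant $c_0>0$ such that, for large $d$, any estimator of $\lmin(\mM_1)$ using at most $d/2$ adaptive products with $\mM_1$ errs by at least $1/(4d^2)$ with probability at least $c_0$. By their Lemma 3.2, $d^2\lmin(\mM_1)$ converges in distribution to a random variable in $(0,\infty)$, and $\Pr[\norm{\mM_1}\ge5]\to0$.

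Choose $C_0$ so that, for large $d$, with probability at least $1-c_0/3$ we have both $d^2\lmin(\mM_1)\in[1/C_0,C_0]$ and $\norm{\mM_1}\le5$. On this event, $\ks=\kappa(\mM_1)\le5C_0d^2$. Set $C:=5C_0$, $\eps:=1/(5C_0)$ and $\delta:=c_0/3$.

When $n=1$, each query can be answered with one product with $\mM_1$. Any solution $w$ of \eqref{eq:problem} satisfies $\lmin(\mM_1)/(1+\eps)\le1/w\le\lmin(\mM_1)$. An algorithm as in the statement would therefore estimate $\lmin(\mM_1)$ within $1/(5d^2)$, except with probability at most $2c_0/3$. This is a contradiction.
\end{proof}

\end{document}
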